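\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\m}{\mathbf m}
\newcommand{\tm}{\tilde{\mathbf m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\detF}{\operatorname{det}_{\rm Fr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\B}{\mathbb B}

\begin{document}
\title{Flat surfaces of infinite area and determinant of Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
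\maketitle

\noindent{\bf Abstract.}
Hillairet, Kalvin and Kokotov computed, up to an unknown constant, the determinant of the Laplacian in the metric $|df|^2$, where $f$ is a meromorphic function on a compact Riemann surface. We compute the determinant, constant included, for every complete oriented flat surface with finitely many conical points. The angles and the holonomy are arbitrary, conical and cylindrical ends may occur together, and the conical ends need not be exact cones. In particular, the formula holds for the metric $|\omega|^2$ of any meromorphic one-form, whatever its poles and residues. On a Hurwitz space the constant turns out to be the same for all connected components. The main intermediate result is a Polyakov formula for metrics with singularities of arbitrary real orders.

\section{Introduction}

\subsection{General part}

Determinants of Laplacians on Riemann surfaces govern the partition function of a free scalar field and provide natural functions on moduli spaces \cite{OPS,Fay}. Flat metrics with conical points form one of the few classes for which they can be found in closed form. For a holomorphic one-form $\omega$ on a compact Riemann surface $X$, Kokotov and Korotkin \cite{KK} proved that
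$$\det\Delta^{|\omega|^2}=C\,\Area(X)\,\det\Im\B\,|\tau|^2,$$
where $\B$ is the period matrix and $\tau$ is the Bergman tau-function. Kokotov \cite{Kok} extended this to all compact polyhedral surfaces. Kalvin \cite{Kal} proved a Polyakov formula for conical metrics which gives the dependence on the angles. He has recently also found the remaining constants in the compact case, as well as certain relative determinants that arise in degenerations of genus two curves \cite{Kal2}.

Less is known when $\omega$ has poles, so that the area is infinite and the spectrum is continuous. Hillairet, Kalvin and Kokotov treated two families by means of relative determinants \cite{Mul}. In \cite{HKKM} the poles are simple and the periods are imaginary; the ends are then cylinders. In \cite{HKK} the form is exact, $\omega=df$, and the ends are cones. The main theorem of \cite{HKK} is
\begin{equation}\label{HKK}
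{\det}_\zeta(\Delta,\mathring\Delta)=C\,\det\Im\B\,|\tau|^2 .
\end{equation}
Here $\mathring\Delta$ is the Laplacian on a disjoint union of complete cones, and $C$ is an undetermined constant attached to a connected component of the Hurwitz space.

It is remarked in \cite{Kal} that the Polyakov formula of that paper can be combined with the gluing formulas of \cite{HKKM,HKK}. Those formulas need ends that are all cylinders or all exact cones. A general meromorphic form has ends of both kinds. Moreover, a pole of order at least two with nonzero residue gives an end whose holonomy is a nontrivial translation, and no neighbourhood of infinity in such an end is isometric to one in a cone. For the tau-function of forms with simple poles, and for a discussion of its relation to determinants, see \cite{KZ}. To our knowledge the determinant has not been computed for general $\omega$.

In this paper we remove all these restrictions and evaluate the constant. The result covers every connected, oriented, complete flat surface with finitely many conical points. This includes the metrics defined by arbitrary meromorphic $k$-differentials.

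\subsection{Results and organization of the paper}

Let $X$ be a compact connected Riemann surface of genus $g$ and let $M=X\setminus\{P_1,\dots,P_n\}$. We call a smooth conformal metric $\m$ on $M$ \emph{tame} if, in a local parameter $x_j$ centred at $P_j$,
\begin{equation}\label{tame}
\m=|x_j|^{2\beta_j}e^{2\phi_j}|dx_j|^2,\qquad \beta_j\in\mathbb R,
\end{equation}
where $\phi_j$ is smooth near $0$, and is harmonic there if $\beta_j\ge-1$. All the flat surfaces just mentioned are tame (Section \ref{s:ends}). The point $P_j$ is
\begin{itemize}
\item a \emph{conical point} if $\beta_j>-1$;
\item a \emph{cylindrical end} of circumference $\ell_j=2\pi e^{\phi_j(0)}$ if $\beta_j=-1$;
\item a \emph{conical end} of angle $2\pi a_j$, where $a_j=-1-\beta_j$, if $\beta_j<-1$.
\end{itemize}
Let $K$ and $L$ be the numbers of conical and cylindrical ends, and let $\gamma$ be Euler's constant. The role of the area is played by
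$$
V=\begin{cases}
4\pi e^\gamma\sum_{\beta_j<-1}a_j,&K>0,\\
\sum_{\beta_j=-1}\ell_j,&K=0,\ L>0,\\
\Area(X,\m),&K=L=0.
\end{cases}
$$

Let $\Delta=\Delta^{\m}\geq0$ be the Friedrichs Laplacian. In Section \ref{s:det} we define $\det\Delta$ by a renormalized heat trace, without a reference surface. For $K=L=0$ it is the usual determinant with the zero mode omitted. For $\m=|df|^2$ it is the left hand side of \eqref{HKK}. At a cylindrical end one has to say where the cylinder starts, so there $|dx_j(P_j)|$ is part of the data.

Let $\zeta_R$ be the Riemann zeta function and let $\zeta_B(s;b)=\sum_{k,l\ge0}(bk+l+1)^{-s}$ be the Barnes double zeta function. For $\beta>-1$ put, as in \cite{Kal},
$$
C(\beta)=2\zeta_B'(0;\beta+1)-2\zeta_R'(-1)-\frac{\beta^2\ln2}{6(\beta+1)}-\frac\beta{12}+\frac12\ln(\beta+1).
$$
We extend this function to the real line by
\begin{equation}\label{refl}
C(-1)=\frac\kappa2,\qquad C(-1-a)=\kappa+\gamma+\ln a-C(-1+a)\quad(a>0),
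\end{equation}
where $\kappa=\frac16-4\zeta_R'(-1)+\frac23\ln2$. Set $\lambda_j=\beta_j/(6\beta_j+6)$ if $\beta_j\ne-1$, and $\lambda_j=-1/3$ if $\beta_j=-1$.

Take a smooth conformal metric $\m_*$ on $X$. Write $\m=e^{2\varphi}\m_*$, and $\m_*=e^{2\psi_j}|dx_j|^2$ near $P_j$. Let $\Omega=\cK\,dA$ and $\Omega_*$ be the Gaussian curvature forms of $\m$ and $\m_*$ on $M$. Define
\begin{equation}\label{S}
\cS(\m)=\ln\frac{\det\Delta^{\m_*}}{\Area(X,\m_*)}-\frac1{12\pi}\int_M\varphi\,(\Omega+\Omega_*)
+\sum_{j=1}^n\Bigl(\lambda_j\phi_j(0)-\frac{\beta_j}6\psi_j(0)-C(\beta_j)\Bigr).
\end{equation}
The $j$-th summand is independent of the choice of $x_j$ unless $\beta_j=-1$.

\begin{thm}\label{T1}
For every tame metric the determinant exists, and $\det\Delta^{\m}=Ve^{\cS(\m)}$.
\end{thm}

The case $K=L=0$ is Kalvin's formula \cite[Theorem 1.1(1)]{Kal}, which we use. In Section \ref{s:2} we prove Theorem \ref{T1} when each end is an exact cone or a cylinder. We close the ends by a gluing formula of Burghelea--Friedlander--Kappeler type, an idea taken from \cite{BFK,Car,HZ,HKK}. Only negative energies are used, so no asymptotics of the spectral shift function are needed.

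In Section \ref{s:3} we reach the remaining ends, including those with residues, by a conformal variation whose support is not compact. The point is a bound on the heat kernel that is uniform for all times. It shows that neither spatial infinity nor the bottom of the spectrum contributes to the variation.

In Section \ref{s:4} we specialize to flat metrics. Put $q=2^{-2/3}e^{4\zeta_R'(-1)}$ and, for $b>0$,
$$
w(b)=b^{-1/2}\Bigl(\frac2b\Bigr)^{\frac{(b-1)^2}{6b}}e^{2\zeta_R'(-1)-2\zeta_B'(0;b)},\qquad
w(-b)=\frac{q\,e^{-\gamma}}{b^{1/3}\,w(b)} .
$$
Let $w_j=w(\beta_j+1)$ if $\beta_j\ne-1$, and $w_j=q^{1/2}(\ell_j/2\pi)^{-1/6}$ if $\beta_j=-1$.

\begin{thm}\label{T2}
For every connected, oriented, complete flat surface with finitely many conical points,
\begin{equation}\label{main}
\det\Delta=C_g\,V\,w_1\cdots w_n\,\det\Im\B\;|\tau|^2,\qquad
C_g=(4\pi q)^{g-1}\prod_{k=0}^{g-1}\Bigl(\frac{k!}{2\pi}\Bigr)^{4/3},
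\end{equation}
where $|\tau|$ is the expression \eqref{tau} in theta-functions and prime forms.
\end{thm}

The value of $C_g$ rests on the known value of the bosonization constant \cite{Wen}.

\begin{cor}\label{C1}
Let $f$ have degree $N$ and poles of orders $k_1,\dots,k_K$, and let $df$ have zeros of orders $d_i$. With $|\tau|$ given by \eqref{tau}, the constant in \eqref{HKK} is
$$C=4\pi e^\gamma N\,C_g\prod_i w(d_i+1)\prod_{j=1}^K w(-k_j).$$
In particular, it does not depend on the connected component of the Hurwitz space.
\end{cor}

Several examples in genus $0$ conclude the paper.

\section{The regularized determinant and a gluing formula}\label{s:2}

\subsection{Flat surfaces and their ends}\label{s:ends}

We recall why the surfaces of Theorem \ref{T2} are tame. Smoothing the conical points conformally gives a complete metric with compactly supported curvature. By Huber's theorem \cite{Hub}, the surface is conformally a compact Riemann surface with finitely many punctures. Near a puncture flatness gives $\m=|x|^{2\beta}|e^{h(x)}|^2|dx|^2$, with $h$ holomorphic in a punctured disc.

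Take an integer $k\le\beta$. The function $x^ke^h$ has no zeros, and $\int|x^ke^h||dx|=\infty$ along every path tending to $0$. Such a function has a pole at $0$ \cite[Lemma 9.6]{Oss}. Hence $h'$ has at most a simple pole, whose residue vanishes because $h$ is single-valued. So $h$ is holomorphic at $0$, and \eqref{tame} holds.

An end is called \emph{exact} if $\phi_j$ is constant for a suitable $x_j$. A cylindrical end $|e^hdx/x|^2$ is always exact: use the parameter $x\exp\int_0^x(e^{h-h(0)}-1)\,dx/x$, which has the same differential at $0$ as $x$.

\subsection{The heat trace and the determinant}\label{s:det}

Let $H_t$ be the heat kernel of $\Delta$ and let $H^U_t$ be the Dirichlet heat kernel of an open set $U\subset M$. Let $\mathsf b_t$ be the Brownian motion generated by $-\Delta$ and let $\mathsf t_U$ be its exit time from $U$. We use the Dynkin--Hunt formula
$$H_t(p,p')-H_t^U(p,p')=\mathbb E_p\bigl[H_{t-\mathsf t_U}(\mathsf b_{\mathsf t_U},p');\ \mathsf t_U<t\bigr].$$
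Suppose that $p''$ lies outside a coordinate disc centred at $p'$. Then $H_t(p'',\cdot)$, extended by zero to $t\le0$, solves the heat equation in this disc and has $L^1$ norm at most $1$ for each $t$. Interior estimates bound it and its $t$-derivative at $p'$, so $H_t(p'',p')\le C\min(1,t)$. Therefore
\begin{equation}\label{loc}
0\le H_t(p,p')-H^U_t(p,p')\le C\min(1,t)\,\mathbb P_p(\mathsf t_U<t),\qquad t>0.
\end{equation}
The constant depends only on the geometry of a disc in $U$ centred at $p'$. By symmetry of $H_t$, one may instead use discs that are centred on $\partial U$ and avoid $p'$. The same holds with $M$ replaced by any open subset containing $U$.

On a cylinder of circumference $\ell$ the diagonal of the heat kernel is $(4\pi t)^{-1}+h_\ell(t)$, where $h_\ell(t)=(4\pi t)^{-1}\sum_{k\ne0}e^{-k^2\ell^2/4t}$.

\begin{lem}\label{heat}
Let $U$ contain a punctured neighbourhood of an end $P_j$. The following estimates hold for $p$ near $P_j$ and all $t>0$.

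{\rm(a)} If the end is conical and $r=|x_j(p)|^{-a_j}$, then
$$\Bigl|H^U_t(p,p)-\frac1{4\pi t}-\frac{\cK(p)}{12\pi}\Bigr|\le Cr^{-2}\min(1,tr^{-2}).$$
Here $C$ depends only on $\beta_j$ and on bounds for finitely many of the functions $|x_j|^{|\alpha|}\partial^\alpha\phi_j$.

{\rm(b)} If the end is cylindrical and $y\ge1$ is the distance from $p$ to the boundary of a fixed half-cylinder $E\subset U$, then
$$\Bigl|H^U_t(p,p)-\frac1{4\pi t}-h_{\ell_j}(t)\Bigr|\le C(1+t^{-1})e^{-y^2/4t},$$
where $C$ depends only on $\ell_j$.
\end{lem}

\begin{proof}
(a) On the disc $|x_j/x_j(p)-1|<1/2$ the metric $r^{-2}\m$ has uniformly bounded geometry. For this metric and $t\le1$, the local heat expansion and \eqref{loc} bound the left hand side by $Ct$. For $t\ge1$ it is bounded by a constant, because $H^U_t(p,p)$ decreases in $t$. Scaling back gives the claim.

(b) By reflection, $H^E_t(p,p)=((4\pi t)^{-1}+h_{\ell_j}(t))(1-e^{-y^2/t})$ and $\mathbb P_p(\mathsf t_E<t)\le e^{-y^2/4t}$. Now apply \eqref{loc}.
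\end{proof}

Let $M_\varepsilon$ be obtained from $M$ by removing the sets $|x_j|<\varepsilon$ at the cylindrical ends only. Define
\begin{equation}\label{Theta}
\Theta(t)=\lim_{\varepsilon\to0}\Bigl[\int_{M_\varepsilon}\Bigl(H_t(p,p)-\frac1{4\pi t}\Bigr)dA-\sum_{\beta_j=-1}\frac{\ell_j^2}{2\pi}\,h_{\ell_j}(t)\ln\frac1\varepsilon\Bigr].
\end{equation}
By Lemma \ref{heat} the integral converges absolutely at the conical ends and the limit exists. Renormalized traces go back to Melrose \cite{Mel} for cylindrical ends; for asymptotically conic manifolds see Sher \cite{Sher}.

On the complete cone of angle $2\pi a$ one has $\Theta\equiv(a^{-1}-a)/12$, see \cite{Che}. Near a conical point of $M$ we compare with this cone by \eqref{loc}. Using Lemma \ref{heat} on the ends and the local heat expansion elsewhere, we obtain
\begin{equation}\label{short}
\Theta(t)=\Theta(0)+O(t)\qquad\text{uniformly in }0<t<\infty,
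\end{equation}
with some constant $\Theta(0)$. Put
\begin{equation}\label{zeta}
\zeta(s)=\frac1{\Gamma(s)}\int_0^1t^{s-1}\Theta(t)\,dt+\frac1{\Gamma(s)}\int_1^\infty t^{s-1}\Theta(t)\,dt=\zeta_0(s)+\zeta_\infty(s).
\end{equation}
The first term continues holomorphically from $\Re s>0$ to $\Re s>-1$. The second is holomorphic for $\Re s<-1$. We adopt the regularization of \cite{HZ,HKK}.

\begin{definition}\label{def}
If $\zeta_\infty$ continues to $\Re s<0$ and
$$\zeta(s)=Z_0+Bs\ln(-s)+Z_1s+o(s),\qquad s\to0-,$$
we set $\det\Delta=e^{-Z_1}$.
\end{definition}

\begin{remark}\label{rel}
Adding $c_0+c_1/t$ to $\Theta$ does not change $\zeta$, since the contributions to $\zeta_0$ and $\zeta_\infty$ cancel. So for $K=L=0$ we recover the usual determinant. For $\m=|df|^2$ the relative trace $\Tr(e^{-t\Delta}-e^{-t\mathring\Delta})$ differs from $\Theta$ by a function of this form, because each reference cone has constant $\Theta$. Thus $\zeta$ is the relative zeta function of \cite{HKK}, and $\det\Delta={\det}_\zeta(\Delta,\mathring\Delta)$.
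\end{remark}

For $\mu>0$ define, by analytic continuation in $s$,
$$\ln D(\mu)=-\partial_s\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\mu t}\Theta(t)\,dt .$$
Write $\cL=e^\gamma\ln(1/\mu)$. The sign $\sim$ will mean that the ratio tends to $1$ as $\mu\to0+$.

\begin{lem}\label{abel}
If $D(\mu)\sim d\,\mu^A\cL^B$ for some constants $d>0$, $A$, $B$, then $\det\Delta$ exists and equals $d$.
\end{lem}

\begin{proof}
Let $I(\mu)=\int_1^\infty e^{-\mu t}\Theta(t)\,dt/t$. Then $\ln D(\mu)=-\zeta_0'(0)-I(\mu)+O(\mu)$, so
$$I(\mu)=A\ln(1/\mu)-B\ln\cL-\ln d-\zeta_0'(0)+o(1).$$
For $\Re s<-1$ Fubini's theorem gives
$$\zeta_\infty(s)=-\frac{s\sin\pi s}\pi\int_0^\infty\mu^{-s-1}I(\mu)\,d\mu,$$
and the right hand side is holomorphic for $\Re s<0$. Let $s=-\varepsilon$. The range $\mu>1$ contributes $O(\varepsilon^2)$. The integrals of $1$, $\ln(1/\mu)$ and $\ln\cL$ against $\mu^{\varepsilon-1}d\mu$ over $(0,1)$ are $\varepsilon^{-1}$, $\varepsilon^{-2}$ and $-\varepsilon^{-1}\ln\varepsilon$. Hence
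$$\zeta_\infty(s)=-A+Bs\ln(-s)-s\bigl(\ln d+\zeta_0'(0)\bigr)+o(s).$$
Adding $\zeta_0(s)$ gives $Z_1=-\ln d$.
\end{proof}

Theorem \ref{T1} is thus reduced to showing that, for $K+L>0$,
\begin{equation}\label{goal}
D(\mu)\sim Ve^{\cS(\m)}\cdot\begin{cases}
\mu^{-L/4}\,\cL^{K-1}\prod_{\beta_j<-1}\mu^{(a_j^{-1}-a_j)/12},&K>0,\\
\mu^{1/2-L/4},&K=0.
\end{cases}
\end{equation}

\subsection{Two properties of the functional $\cS$}

\begin{lem}\label{cocycle}
Let $\m$ and $\m'=e^{2\sigma}\m$ be tame. Suppose that $\beta_j=0$ for $j$ in some set $J$, while $\beta_j'=\beta_j$ and $\sigma(P_j)=0$ for $j\notin J$. Then
$$\cS(\m')-\cS(\m)=-\frac1{12\pi}\int_M\sigma(\Omega+\Omega')+\sum_{j\in J}\Bigl(\lambda_j'\phi_j'(0)-\frac{\beta_j'}6\phi_j(0)-C(\beta_j')\Bigr).$$
\end{lem}

\begin{proof}
As distributions on $X$,
$$\Delta\varphi\,dA=\Omega-\Omega_*-2\pi\sum_{j\notin J}\beta_j\delta_{P_j},\qquad
\Delta\sigma\,dA=\Omega'-\Omega-2\pi\sum_{j\in J}\beta_j'\delta_{P_j}.$$
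The singular supports of $\varphi$ and $\sigma$ are disjoint, so Green's formula gives
$$\int_M\varphi(\Omega'-\Omega)=\int_M\sigma(\Omega-\Omega_*)+2\pi\sum_{j\in J}\beta_j'\bigl(\phi_j(0)-\psi_j(0)\bigr).$$
Substitute this in \eqref{S} and use $C(0)=0$.
\end{proof}

\begin{lem}\label{sphere}
Let $\m=c^2\prod|z-z_j|^{2\beta_j}|dz|^2$ on $\mathbb P^1$, with local parameters $z-z_j$ and $1/z$. Then
\begin{equation}\label{g0}
\cS(\m)=\kappa-\ln4\pi-\frac13\ln c+\sum_j\bigl(\lambda_j\phi_j(0)-C(\beta_j)\bigr),
\end{equation}
where $\m_*$ is the round metric and the sum includes the point $\infty$. In particular, $Ve^{\cS}=1$ for the cones and cylinders $c^2|z|^{2\beta}|dz|^2$.
\end{lem}

\begin{proof}
The metric $\m_*=4(1+|z|^2)^{-2}|dz|^2$ has $\ln\det\Delta^{\m_*}=\frac12-4\zeta_R'(-1)$, see \cite{OPS}. The spherical averages of $\ln|z-z_j|$ and $\ln(1+|z|^2)$ are $\frac12\ln(1+|z_j|^2)$ and $1$. The terms containing $\ln(1+|z_j|^2)$ cancel in \eqref{S}, and $\sum\beta_j=-2$ gives \eqref{g0}.

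For a cone or a cylinder, $\phi_j(0)=\ln c$ at both singular points. The two numbers $\lambda_j$ add up to $1/3$ for a cone and to $-2/3$ for a cylinder. By \eqref{refl}, $\cS$ equals $-\ln(4\pi e^\gamma a)$ for a cone of angle $2\pi a$, and $-\ln(4\pi c)$ for a cylinder.
\end{proof}

\subsection{Closing exact ends: the gluing formula for negative energies}\label{s:glue}

In the rest of Section \ref{s:2} we assume that $K+L>0$ and that all the ends are exact. Fix a small $r_0<1$ such that, at each end, $\m=c_j^2|x_j|^{2\beta_j}|dx_j|^2$ for $|x_j|\le 2r_0$. Let $E_j=\{0<|x_j|<r_0\}$ and let $\Sigma$ be the union of the circles $|x_j|=r_0$. With $x_j=r_0e^{-y+i\vartheta}$ we have
$$\m=\rho_j(y)(dy^2+d\vartheta^2),\qquad\rho_j(y)=\rho_j(0)e^{2a_jy},$$
where $a_j=0$ for a cylinder. Replace $\rho_j$ by a smooth positive function $\tilde\rho_j$ that equals $\rho_j$ for $y\le2$ and $e^{-2y}$ for large $y$. This gives a tame metric $\tm$ without ends; its objects carry a tilde. We call a quantity \emph{local at $P_j$} if it depends only on $\beta_j,c_j,r_0,\tilde\rho_j$.

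For $\mu>0$ and $f\in H^{1/2}(\Sigma)$, let $\cP(\mu)f$ be the extension of $f$ to $M$ that minimizes $\int(|du|^2+\mu|u|^2)\,dA$. The minimum equals $\langle\cN(\mu)f,f\rangle$, where $\cN(\mu)$ is the Neumann jump operator in $L^2(\Sigma,d\vartheta)$. Let $\Delta^D$ be the Laplacian with Dirichlet condition on $\Sigma$. We use the standard identities (see, e.g., \cite{Car})
\begin{equation}\label{krein}
(\Delta+\mu)^{-1}-(\Delta^D+\mu)^{-1}=\cP\cN^{-1}\cP^*,\quad
\partial_\mu\cN=\cP^*\cP,\quad\partial_\mu\cP=-(\Delta^D+\mu)^{-1}\cP .
\end{equation}
The end $E_j$ contributes to $\cN(\mu)$ the operator with eigenfunctions $e^{ik\vartheta}$ and eigenvalues
\begin{equation}\label{nu}
\nu_{j,k}(\mu)=\inf\Bigl\{\int_0^\infty\bigl(u'^2+(k^2+\mu\rho_j)u^2\bigr)dy:\ u\in C_c^\infty[0,\infty),\ u(0)=1\Bigr\}.
\end{equation}

Define $\cN(0)$ by bounded harmonic extension. It is an elliptic operator of order one whose kernel consists of the constants, and it is the same for $\m$ and $\tm$. Let $\Pi$ be the orthogonal projection onto the constants, and put
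$$\Lambda=\cN(0)+\Pi,\quad T(\mu)=\Lambda^{-1/2}\bigl(\cN(\mu)-\cN(0)\bigr)\Lambda^{-1/2},\quad\capa(\mu)=\langle\cN(\mu)1,1\rangle .$$

\begin{lem}\label{small}
The operator $T(\mu)$ is of trace class, and the Fredholm determinant $\mathfrak d(\mu)=\detF(\Id-\Pi+T(\mu))$ satisfies $\mathfrak d(\mu)\sim\capa(\mu)/\langle1,1\rangle$. The same holds for $\tm$. Moreover,
$$\widetilde\capa(\mu)\sim\mu\Area(X,\tm),\qquad\capa(\mu)\sim\begin{cases}V/\cL,&K>0,\\V\sqrt\mu,&K=0.\end{cases}$$
\end{lem}

\begin{proof}
Using the harmonic extension as a test function, we see that the complement of the ends contributes between $0$ and $C\mu\|f\|^2_{H^{-1/2}}$ to $\langle(\cN(\mu)-\cN(0))f,f\rangle$. For $|k|\ge a_j+1$ the test function $e^{-|k|y}$ gives $0\le\nu_{j,k}(\mu)-|k|\le C\mu/|k|$. For each of the remaining $k$, \eqref{nu} shows that $\nu_{j,k}(\mu)$ decreases to $|k|$ as $\mu\to0$. Hence $0\le T(\mu)\le\eta(\mu)\Lambda^{-2}$, where $\eta(\mu)$ is finite and tends to $0$ with $\mu$. So $T(\mu)$ is of trace class and $\|T(\mu)\|_1\to0$.

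Let $e$ be the constant function of norm one. Put $T_\perp=(\Id-\Pi)T(\Id-\Pi)$ and $v=(\Id-\Pi)Te$. The Schur complement formula gives
$$\mathfrak d=\detF(\Id+T_\perp)\,\bigl(\langle Te,e\rangle-\langle(\Id+T_\perp)^{-1}v,v\rangle\bigr).$$
Since $T\ge0$, we have $\|v\|^2\le\|T\|\langle Te,e\rangle$. Therefore $\mathfrak d\sim\langle Te,e\rangle=\capa/\langle1,1\rangle$. This argument applies equally to $\tm$.

For $\tm$ we have $\tilde\cP(\mu)1\to1$ in $L^2$, and \eqref{krein} gives the asymptotics of $\widetilde\capa$. For $\m$ we have $\capa=2\pi\sum\nu_{j,0}+O(\mu)$. On a cylinder $2\pi\nu_{j,0}=\ell_j\sqrt\mu$. On a cone the minimizer is $\mathrm K_0(\xi e^{a_jy})/\mathrm K_0(\xi)$, where $\mathrm K_0$ is the Macdonald function and $\xi=\sqrt{\mu\rho_j(0)}/a_j$. Thus $\nu_{j,0}=-a_j\xi\,\mathrm K_0'(\xi)/\mathrm K_0(\xi)\sim2a_j/\ln(1/\mu)$.
\end{proof}

\begin{prop}\label{glue}
There are positive functions $e_j$, one for each end and local at it, such that
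$$D(\mu)=\tilde D(\mu)\,\frac{\mathfrak d(\mu)}{\tilde{\mathfrak d}(\mu)}\prod_je_j(\mu),\qquad\mu>0.$$
\end{prop}

\begin{proof}
Let $R(t)=\int_M(H_t-H_t^{M\setminus\Sigma})(p,p)\,dA$. The Dirichlet kernels of $\m$ and $\tm$ agree on the complement of the ends, so
\begin{equation}\label{split}
\Theta-\tilde\Theta=R-\tilde R+\sum_j\Theta^{(j)}.
\end{equation}
Here $\Theta^{(j)}$ is the difference of the expressions \eqref{Theta} for the two Dirichlet kernels on $E_j$, and it is local at $P_j$. Near $\Sigma$, each kernel differs from its counterpart for $\tm$ by $O(t)$, by \eqref{loc}. Away from $\Sigma$ we use \eqref{loc} and Lemma \ref{heat}. This shows that $R-\tilde R=O(t)$ on $(0,\infty)$ and that $\Theta^{(j)}$ satisfies \eqref{short}. Define $e_j$ from $\Theta^{(j)}$ as $D$ was defined from $\Theta$. By \eqref{split}, it remains to prove that
\begin{equation}\label{J}
-\int_0^\infty e^{-\mu t}\bigl(R(t)-\tilde R(t)\bigr)\frac{dt}t=\ln\frac{\mathfrak d(\mu)}{\tilde{\mathfrak d}(\mu)}.
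\end{equation}

By the Dirichlet principle, $\mu\cP^*\cP\le\cN(\mu)-\cN(0)$. So $\cP\Lambda^{-1/2}$ is a Hilbert--Schmidt operator, and by \eqref{krein} $T$ is differentiable in the trace norm. Since $\Id-\Pi+T=\Lambda^{-1/2}\cN\Lambda^{-1/2}$, we obtain
$$\partial_\mu\ln\mathfrak d=\Tr(\cP\cN^{-1}\cP^*)=\int_0^\infty e^{-\mu t}R(t)\,dt .$$
For the last equality, note that the nonnegative operator $\cP\cN^{-1}\cP^*$ has the kernel $\int_0^\infty e^{-\mu t}(H_t-H_t^{M\setminus\Sigma})\,dt$. This kernel is continuous off $\Sigma$ by \eqref{loc}, so the trace is the integral of its diagonal. The same holds for $\tm$. Thus the two sides of \eqref{J} have equal derivatives.

The left hand side of \eqref{J} tends to $0$ as $\mu\to\infty$. For the right hand side, let $u$ and $\tilde u$ be the minimizers for $\nu_{j,k}=-u'(0)$ and $\tilde\nu_{j,k}=-\tilde u'(0)$. Both take values in $[0,1]$. Their difference $v$ satisfies $v''=(k^2+\mu\rho_j)v$ on $[0,1]$, with $v(0)=0$ and $|v(1)|\le1$. By Sturm comparison,
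$$|\nu_{j,k}-\tilde\nu_{j,k}|=|v'(0)|\le\xi_k/\sinh\xi_k,\qquad\xi_k=(k^2+\mu\rho_j(0))^{1/2}.$$
Summing over $j$ and $k$ gives $\|T-\tilde T\|_1\to0$ as $\mu\to\infty$. The positive operator $(\Id-\Pi+\tilde T)^{-1}$ decreases in $\mu$, so it stays bounded. Hence $\mathfrak d/\tilde{\mathfrak d}\to1$, which proves \eqref{J}.
\end{proof}

\subsection{Proof of Theorem \ref{T1} for exact ends}

The operator $\tilde\Delta$ has discrete spectrum and a simple zero mode, so $\tilde D(\mu)\sim\mu\det\tilde\Delta$. By Kalvin's formula, $\det\tilde\Delta=\Area(X,\tm)e^{\cS(\tm)}$. By Lemma \ref{cocycle}, $\cS(\m)-\cS(\tm)$ is a sum of terms that are local at the ends and independent of $\m_*$. Proposition \ref{glue} and Lemma \ref{small} therefore give
\begin{equation}\label{pre}
D(\mu)\sim\capa(\mu)\,e^{\cS(\m)}\prod_j\hat e_j(\mu),
\end{equation}
where $\hat e_j>0$ is local at $P_j$.

To find $\hat e_j$, apply \eqref{pre} to the metric $c_j^2|z|^{2\beta_j}|dz|^2$ on $\mathbb P^1$, for which $Ve^{\cS}=1$ by Lemma \ref{sphere}. If $\beta_j<-1$, this is a cone, with one end and with $D(\mu)=\mu^{(a_j^{-1}-a_j)/12}$. Hence
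$$\hat e_j(\mu)\sim\cL\,\mu^{(a_j^{-1}-a_j)/12}.$$
If $\beta_j=-1$, it is a cylinder, with two identical ends and with $\Theta\equiv0$. Hence $\hat e_j(\mu)\sim\mu^{-1/4}$. Substituting these asymptotics in \eqref{pre} proves \eqref{goal}. \qed

\section{Variational formula for ends that are not exact}\label{s:3}

Let $\m$ be any tame metric with $K>0$. Choose $\sigma\in C^\infty(X)$ that is supported near the conical ends and equals $\phi_j-\phi_j(0)$ close to each of them. Put
$$\m_u=e^{2(u-1)\sigma}\m,\qquad0\le u\le1.$$
Then $\m_1=\m$, and all the ends of $\m_0$ are exact. The index $u$ marks the objects attached to $\m_u$. Define
\begin{equation}\label{Phi}
\Phi(t)=2\int_0^1\!\!\int_M\sigma(p)\Bigl(H_{t,u}(p,p)-\frac1{4\pi t}\Bigr)dA_u\,du .
\end{equation}

\begin{lem}\label{limits}
The function $\Phi$ is bounded on $(0,\infty)$, and
$$\Phi(0+)=\frac1{12\pi}\int_M\sigma(\Omega_0+\Omega_1),\qquad\Phi(+\infty)=0.$$
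\end{lem}

\begin{proof}
Near a conical end, $|\sigma|\le C|x_j|$ and $r^{-2}dA_u\le C|x_j|^{-2}d^2x_j$, while $\Omega_u$ is smooth on $X$. By Lemma \ref{heat}(a), the integrand in \eqref{Phi} is bounded by the integrable density $C|x_j|^{-1}d^2x_j$, uniformly in $u$ and in $t\in(0,\infty)$. So both limits may be taken under the integral sign.

As $t\to0$ the bracket tends to $\cK_u/12\pi$. Since $\Omega_u$ is affine in $u$, this gives the first limit. As $t\to\infty$, $H_{t,u}(p,p)$ tends to the diagonal of the projection onto $\ker\Delta_u$. This projection is zero because the area is infinite.
\end{proof}

\begin{prop}\label{var}
For $0<t_1<t_2$,
\begin{equation}\label{RS}
\int_{t_1}^{t_2}\bigl(\Theta_1(t)-\Theta_0(t)\bigr)\frac{dt}t=\Phi(t_1)-\Phi(t_2).
\end{equation}
\end{prop}

\begin{proof}
We first prove \eqref{RS} for a family $e^{2u\sigma}\m_0$ with $\sigma\in C_c^\infty(M)$. Let $S\subset M$ be a compact neighbourhood of the support of $\sigma$, and let $U\supset S$ be a relatively compact smooth domain in $M$. For the Dirichlet Laplacian on $U$ we have $\partial_u\Delta_u^U=-2\sigma\Delta_u^U$. This gives the classical identity
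$$\partial_u\Tr e^{-t\Delta^U_u}=-2t\,\partial_t\Tr\bigl(\sigma e^{-t\Delta_u^U}\bigr).$$
The same identity holds with the diagonal of the heat kernel replaced by $1/4\pi t$. Subtracting and integrating in $u$ and $t$, we get \eqref{RS} for $U$ in place of $M$.

Now let $U$ increase to $M$. The right hand side converges by monotone convergence of heat kernels. On the left, subtract from both traces the trace of $H_t^{U\setminus S}$, which does not depend on $u$. The difference $H_{t,u}^U-H_t^{U\setminus S}$ is the transition density of the Brownian paths that stay in $U$ and meet $S$. It therefore increases to $H_{t,u}-H_t^{M\setminus S}$. The diagonal of this limit is integrable over $[t_1,t_2]\times M$ by \eqref{loc} and Lemma \ref{heat}. So the left hand side converges too, and \eqref{RS} holds for $\sigma\in C_c^\infty(M)$.

For the given $\sigma$, take a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\sigma^\varepsilon=\chi(|x_j|/\varepsilon)\sigma$ near each conical end. Since $\sigma(P_j)=0$,
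$$|\partial^\alpha\sigma^\varepsilon|\le C_\alpha|x_j|^{1-|\alpha|}\qquad\text{uniformly in }\varepsilon .$$
Hence Lemma \ref{heat} holds for the metrics $e^{2u\sigma^\varepsilon}\m_0$ with constants independent of $\varepsilon$ and $u$, and their curvature forms are bounded by $C|x_j|^{-1}d^2x_j$. On a conical end, the integrands in \eqref{Theta} and \eqref{Phi} are thus dominated by the integrable density
$$C\bigl(|x_j|^{-1}+t\,|x_j|^{2a_j-2}\bigr)d^2x_j .$$
On the rest of $M$, integrable majorants independent of $\varepsilon$ come from \eqref{loc} and Lemma \ref{heat}(b).

It remains to check that the heat kernels converge pointwise as $\varepsilon\to0$. On a fixed relatively compact domain $U\ni p$, the metrics $e^{2u\sigma^\varepsilon}\m_0$ and $\m_u$ agree for small $\varepsilon$. By \eqref{loc}, their kernels at $(p,p)$ then differ by at most $C\,\mathbb P_p(\mathsf t_U<t)$, with $C$ independent of $\varepsilon$ and of large $U$. Brownian motion on $M$ is a time change of that on $X$. It is therefore recurrent and does not explode, so this probability tends to $0$ as $U$ increases to $M$. Dominated convergence completes the proof.
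\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in the general case]
Since $\Phi$ is bounded, \eqref{short} and \eqref{RS} force $\Theta_1(0)=\Theta_0(0)$. Thus $\Theta_1-\Theta_0=O(t)$, and integration by parts gives
$$\ln\frac{D_1(\mu)}{D_0(\mu)}=-\int_0^\infty e^{-\mu t}(\Theta_1-\Theta_0)\frac{dt}t=-\Phi(0+)+\mu\int_0^\infty e^{-\mu t}\Phi(t)\,dt .$$
By Lemma \ref{limits} the last term tends to $0$ with $\mu$. By Lemma \ref{cocycle} with $J=\emptyset$, we have $-\Phi(0+)=\cS(\m_1)-\cS(\m_0)$. The two metrics have the same $K$, $L$, $a_j$ and $V$. Hence \eqref{goal} for $\m_0$ implies \eqref{goal} for $\m$, and Lemma \ref{abel} applies.
\end{proof}

\section{Flat metrics and explicit expressions through the $\tau$-function}\label{s:4}

\subsection{The expression for $|\tau|$}

Let $\m$ be flat and tame, so that $\sum\beta_j=2g-2$. Fix a marking of $X$. Let $v=(v_1,\dots,v_g)$ be the normalized holomorphic differentials and $W$ their Wronskian. Let $\theta$ be the Riemann theta-function and $E$ the prime form \cite{Fay}.

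Take a point $x\in M$ with $W(x)\ne0$. Let $K^x$ be the vector of Riemann constants, so that $\theta(K^x+\sum_{l=1}^{g-1}\int_x^{p_l}v)=0$ for all $p_l$. Lift $x$ and the points $P_j$ to the universal cover, and define $Z,Z'\in\mathbb R^g$ by
\begin{equation}\label{Z}
\sum_j\beta_j\int_x^{P_j}v+2K^x+\B Z+Z'=0 .
\end{equation}
At $x$ all differentials are evaluated in a parameter $z$ with $z(x)=0$ and $\m=|dz|^2$. At a cylindrical end they are evaluated in the given parameter $x_j$. At the other points $P_j$ we scale $x_j$ so that $e^{\phi_j(0)}=|\beta_j+1|$; the distinguished parameters of $|df|^2$ have this property. With $\partial_v$ the derivative in $\mathbb C^g$ along the vector $v(x)$, put
\begin{equation}\label{tau}
|\tau|=\Bigl|\frac{\partial_v^g\theta(K^x)}{W(x)}\Bigr|^{2/3}\,
\Bigl|e^{-\frac{\pi i}6\langle\B Z+4K^x,Z\rangle}\Bigr|\,
\frac{\prod_{i<j}|E(P_i,P_j)|^{\beta_i\beta_j/6}}{\prod_j|E(x,P_j)|^{(g-1)\beta_j/3}} .
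\end{equation}
For $g=0$ the first two factors and $\det\Im\B$ are $1$, and $E(x,y)=(y-x)/\sqrt{dx\,dy}$.

This is the modulus of the Kokotov--Korotkin expression \cite{KK}, with real $\beta_j$ and $Z$. Its independence of $x$ and of the lifts is a by-product of the proof below. The sign of $Z$ in \eqref{Z} is that of \cite{KK}; the arXiv version of \cite{HKK} prints the opposite one.

\subsection{Proof of Theorem \ref{T2}}

Put $Y=\Im\B$ and $Q(u)=\langle Y^{-1}\Im u,\Im u\rangle$, and let
$$F(p,p')=|E(p,p')|\exp\Bigl(-\pi Q\Bigl(\int_p^{p'}v\Bigr)\Bigr).$$
Let $g\ge1$. We recall the following facts from \cite{Fal,Fay}. The form $\mu_X=\frac i{2g}\sum Y^{-1}_{kl}v_k\wedge\bar v_l$ has mass one. The Arakelov Green function $G$ is determined by
$$\Delta\ln G(\cdot,p)\,dA=2\pi(\mu_X-\delta_p),\qquad\int_X\ln G(\cdot,p)\,\mu_X=0 .$$
The Arakelov metric $\m_*=e^{2\psi}|dz|^2$ satisfies
\begin{equation}\label{G}
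G(p,p')=F(p,p')\,e^{(\psi(p)+\psi(p'))/2},\qquad\Omega_*=2\pi(2-2g)\mu_X .
\end{equation}
The Faltings invariant $\delta=\delta(X)$ is defined by the identity
\begin{equation}\label{Falt}
(\det Y)^{3/4}e^{-\pi Q(u)}|\theta(u)|=e^{-\delta/8}\,|\det v_k(p_l)|\,\frac{\prod_le^{-\psi(p_l)}G(p_l,x)}{\prod_{k<l}G(p_k,p_l)},
\end{equation}
where $p_1,\dots,p_g$ are generic points and $u=K^x+\sum_l\int_x^{p_l}v$. Finally, by \cite[Theorem 1.3]{Wen} (the constant was also determined by Gillet--Soul\'e and by Jorgenson),
\begin{equation}\label{Went}
\ln\frac{\det\Delta^{\m_*}}{\Area(X,\m_*)}=\frac{c_g-\delta}6,\qquad
c_g=-8\ln2\pi+(g-1)\bigl(24\zeta_R'(-1)-1-2\ln\pi\bigr).
\end{equation}

We need the confluent form of \eqref{Falt}, cf.\ \cite{Fay}, with its exact numerical factor.

\begin{lem}
Let $\mathcal C=\bigl(\prod_{k=0}^{g-1}k!\bigr)\,\partial_v^g\theta(K^x)/W(x)$. Then
\begin{equation}\label{delta}
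-\frac\delta6=\ln\det Y+\frac43\ln|\mathcal C|-\frac{4\pi}3Q(K^x)+\frac23g(g-1)\psi(x).
\end{equation}
\end{lem}

\begin{proof}
Let $z_l=z(p_l)$ tend to $0$. The function $\theta(u)$ vanishes whenever some $z_l=0$, so $\theta(u)=z_1\cdots z_g(c+o(1))$. On the other hand, $u=K^x+\sum_{k\ge1}U_ks_k$, where $s_k=\sum_lz_l^k$ and $U_1=v(x)$. The part of degree $g$ of $\theta(u)$ is therefore a polynomial in the algebraically independent functions $s_1,\dots,s_g$, in which $s_1^g$ has the coefficient $\partial_v^g\theta(K^x)/g!$. In $z_1\cdots z_g$ the coefficient of $s_1^g$ is $1/g!$. Hence $c=\partial_v^g\theta(K^x)$.

We also have
$$\frac{\det v_k(p_l)}{\prod_{k<l}(z_l-z_k)}\to\frac{W(x)}{\prod_{k=0}^{g-1}k!}.$$
So \eqref{Falt} becomes $e^{-\delta/8}=(\det Y)^{3/4}|\mathcal C|\exp\bigl(-\pi Q(K^x)+\frac12g(g-1)\psi(x)\bigr)$.
\end{proof}

For $g=0$ take $\m_*=e(1+|z|^2)^{-2}|dz|^2$, let $\mu_X$ be its normalized area form, and put $\delta=0$, $Q=0$, $\mathcal C=1$. Then \eqref{G} and \eqref{delta} are immediate, and \eqref{Went} follows by scaling the round metric. The computation below is thus valid in every genus.

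We apply Theorem \ref{T1} with this $\m_*$. Write $\phi_j,\psi_j$ for $\phi_j(0),\psi_j(0)$, and let $\Psi=\sum\beta_j\psi_j$. Since $\Omega=0$, we have $\varphi=\varphi_0+\sum\beta_j\ln G(\cdot,P_j)$ with a constant $\varphi_0$. So
\begin{equation}\label{S1}
\cS(\m)=\frac{c_g-\delta}6+\frac{g-1}3\varphi_0-\frac\Psi6+\sum_j\bigl(\lambda_j\phi_j-C(\beta_j)\bigr).
\end{equation}
Evaluating $\m=e^{2\varphi}\m_*$ at $x$ and at $P_j$ by means of \eqref{G} gives
\begin{align}
0&=\varphi_0+g\psi(x)+\tfrac12\Psi+\sum_j\beta_j\ln F(x,P_j),\label{atx}\\
\phi_j&=\varphi_0+g\psi_j+\tfrac12\Psi+\sum_{i\ne j}\beta_i\ln F(P_i,P_j).\notag
\end{align}
Multiplying the second equality by $\beta_j$ and summing, we get
\begin{equation}\label{atP}
(2g-2)\varphi_0+(2g-1)\Psi=\sum_j\beta_j\phi_j-2\sum_{i<j}\beta_i\beta_j\ln F(P_i,P_j).
\end{equation}
Insert \eqref{delta} in \eqref{S1} and eliminate $\psi(x)$ by \eqref{atx}. The terms with $\varphi_0$ and $\Psi$ then add up to $-1/6$ times the left hand side of \eqref{atP}. Hence
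\begin{align*}
\cS(\m)={}&\frac{c_g}6+\sum_j\Bigl(\Bigl(\lambda_j-\frac{\beta_j}6\Bigr)\phi_j-C(\beta_j)\Bigr)+\ln\det Y+\frac43\ln|\mathcal C|-\frac{4\pi}3Q(K^x)\\
&-\frac23(g-1)\sum_j\beta_j\ln F(x,P_j)+\frac13\sum_{i<j}\beta_i\beta_j\ln F(P_i,P_j).
\end{align*}

Let $u_j=\int_x^{P_j}v$. Since $\sum\beta_j=2g-2$,
$$\sum_{i<j}\beta_i\beta_jQ(u_i-u_j)=(2g-2)\sum_j\beta_jQ(u_j)-Q\Bigl(\sum_j\beta_ju_j\Bigr).$$
By this identity and \eqref{Z}, the terms of $\cS(\m)$ that contain $Q$, including those inside $F$, add up to
$$\frac\pi3\Bigl(Q\Bigl(\sum_j\beta_ju_j\Bigr)-4Q(K^x)\Bigr)=\frac\pi3\Im\langle\B Z+4K^x,Z\rangle .$$
This is the logarithm of the exponential factor in $|\tau|^2$. It remains to collect the constants. From $q=e^{1/6-\kappa}$, \eqref{refl} and the normalization of the parameters $x_j$ we get
$$e^{c_g/6}=(4\pi q)^{g-1}(2\pi)^{-4g/3}\prod_je^{-\beta_j/12},\qquad
\ln w_j=\Bigl(\lambda_j-\frac{\beta_j}6\Bigr)\phi_j-C(\beta_j)-\frac{\beta_j}{12}.$$
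Therefore $e^{\cS(\m)}=C_g\,w_1\cdots w_n\det Y\,|\tau|^2$, which proves Theorem \ref{T2}. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
For $\m=|df|^2$ we have $\beta=d_i$ at the zeros of $df$ and $\beta=-k_j-1$ at the poles, so $V=4\pi e^\gamma N$. Apply Theorem \ref{T2} and Remark \ref{rel}.
\end{proof}

\begin{remark}
For $g\le1$ the paper \cite{HKK} uses other normalizations of $\tau$. To pass to them, multiply $C$ by $\prod_j|\beta_j+1|^{\beta_j/6}$ if $g=1$ (with $\theta_1'(0)=2\pi\eta^3$), and by $k_1^{-1/3}\prod_j|\beta_j+1|^{\beta_j/6}$ if $g=0$. The first factor comes from Theorem \ref{T1} with $\m_*=|v_1|^2$, for which $\det\Delta^{\m_*}/\Area=Y|\eta|^4$. The second comes from \eqref{g0}. Neither depends on the component.
\end{remark}

\subsection{Examples in genus $0$}

The first three examples follow from Theorem \ref{T1} and \eqref{g0}. We use $C(-2)=\kappa+\gamma$ and the value $C(1)=-\zeta_R'(-1)-\frac1{12}(1+\ln2)$ from \cite{Kal}.

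\medskip\noindent{\bf Example 1.}
Let $p$ be a monic polynomial of degree $N$ with simple critical points $z_k$. This case is computed in \cite{HKK} up to a constant. Here $c=N$ and $\phi_k(0)=\ln|p''(z_k)|$, so
$$\det\Delta^{|dp|^2}=e^{C(N-1)-(N-1)C(1)}\,N^{\frac{1-N}{6N}}\prod_{k=1}^{N-1}|p''(z_k)|^{1/12}.$$

\medskip\noindent{\bf Example 2.}
Let $\omega=(1+r/z-1/z^2)\,dz$ with $r^2\ne-4$. There are two conical points of angle $4\pi$ and two double poles with residues $\pm r$. For $r\ne0$ neither end is exact. We get
$$\det\Delta^{|\omega|^2}=\sqrt2\,e^{6\zeta_R'(-1)-\gamma}\,|r^2+4|^{1/12}.$$

\medskip\noindent{\bf Example 3.}
Let $\omega=(1-r/z)\,dz$ with $r\ne0$. The surface has one cylindrical end and one conical end, and the latter is not exact. With the parameter $z$ at the cylindrical end,
$$\det\Delta^{|\omega|^2}=2^{-1/4}e^{3\zeta_R'(-1)}|r|^{-5/12}.$$

\medskip\noindent{\bf Example 4.}
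Theorem \ref{T1} also applies to curved ends. The catenoid has the metric $\frac14(1+|z|^{-2})^2|dz|^2$, with $\beta=-2$ and $\phi(0)=-\ln2$ at $0$ and at $\infty$. For the round metric $\m_*$ we have $\Omega=-\Omega_*$, so the integral in \eqref{S} vanishes and
$$\det\Delta=2^{-1/3}\,e^{1/6+4\zeta_R'(-1)-\gamma}.$$

\end{document}
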